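\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\MA}{\mathcal A}
\newcommand{\MT}{\mathcal T}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\To}{$\Rightarrow$}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

\title[Monomial localizations characterize polymatroidal ideals]{Monomial localizations characterize\\ polymatroidal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Bandari and Herzog that a monomial ideal is polymatroidal if all of its monomial localizations have a linear resolution. It is enough to require a linear resolution at the associated primes, and generation in one degree at the sums of two of them. We find the sharp number of linear steps that is needed, show that linearity may be replaced by integral closedness, and characterize the monomial ideals whose saturation is componentwise polymatroidal. We also prove a conjecture of Bandari and Rahmati-Asghar on reverse lexicographic orders, and exhibit a componentwise polymatroidal ideal none of whose higher powers is componentwise linear.
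\end{abstract}

\maketitle

\section*{Introduction}

Polymatroidal ideals are defined by a combinatorial axiom, but are known above all for their resolutions. Let $I\subset S=K[x_1,\ldots,x_n]$ be a monomial ideal with minimal monomial generating set $G(I)$. One calls $I$ \emph{polymatroidal} if it is generated in one degree and has the following exchange property: whenever $u,v\in G(I)$ and $\deg_{x_i}(u)>\deg_{x_i}(v)$, some $j$ satisfies $\deg_{x_j}(u)<\deg_{x_j}(v)$ and $x_j(u/x_i)\in I$. Such an ideal has linear quotients in the reverse lexicographic order \cite[Lemma 1.3]{HT}, and so has a linear resolution. The class is closed under products \cite[Theorem 5.3]{CH}. It is also closed under \emph{monomial localization} \cite[Corollary 3.2]{HRV}, which for a monomial prime ideal $P$ produces the ideal $I(P)$ by setting the variables outside $P$ equal to $1$.

Bandari and Herzog \cite[Theorem 1.1]{BH} proved that $I$ is polymatroidal precisely when every colon ideal $I:u$ by a monomial has a linear resolution. The monomial localizations are the colon ideals by high powers of squarefree monomials, and it was conjectured in \cite[Conjecture 2.9]{BH} that these already suffice. That paper settles the squarefree case, ideals generated in degree $2$, ideals in at most three variables, ideals containing $n-1$ pure powers, and some ideals without embedded primes. Mafi and Naderi \cite{MN} added the ideals in at most four variables, those containing $n-3$ pure powers, and those of height $n-1$; for the last case see also Ficarra and Lu \cite{FL}. Herzog and Vladoiu \cite[Example 2.2]{HV} showed that it is not enough to localize at the associated primes. We know of no further cases in the literature.

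In Section~\ref{main} we prove the conjecture over every field, in a stronger form. Theorem~\ref{localization} says that $I$ is polymatroidal if and only if $I(P)$ has a linear resolution for each associated prime $P$, and $I(P+Q)$ is generated in one degree for any two incomparable associated primes $P,Q$ that share a variable. The first condition makes $I$ an intersection of powers of monomial primes, as was observed in \cite{HV}. The second gives a supermodular inequality for the exponents, and from this we derive the exchange property. The last step adapts the uncrossing of tight sets, a standard technique for submodular functions on intersecting and crossing families; see Edmonds \cite{Ed} and Fujishige \cite{Fu}. Intersections of prime powers with supermodular exponents also occur in \cite{HV} and, in connection with symbolic powers, in \cite{AN}.

Section~\ref{weaker} determines how much linearity is needed. If all monomial localizations of $I$ are merely generated in one degree, then the integral closure of $I$ is polymatroidal (Proposition~\ref{closure}). In Theorem~\ref{steps} we show that the linear resolutions may be replaced by the assumption that $I$ is integrally closed, or by linearity in homological degrees less than $\min\{d,q\}$. Here $d$ is the initial degree of $I$, and $q$ is the number of variables whose square divides a minimal generator. This bound is optimal for all $d,q\geq 2$. Moreover, no single prime of height at least $2$ can be left out of the conjecture. We close the section by proving the conjecture of Bandari and Rahmati-Asghar \cite{BR} that linear quotients in all reverse lexicographic orders characterize polymatroidal ideals.

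In Section~\ref{componentwise} we allow generators of different degrees. Theorem~\ref{saturation} shows that $I(P)$ has a linear resolution for all non-maximal monomial primes $P$ if and only if the saturation of $I$ is componentwise polymatroidal. Ficarra \cite{F} proved that componentwise polymatroidal ideals have linear quotients, and conjectured the same for their powers. That these powers should at least be componentwise linear is suggested in \cite{BH} and expected in \cite{FL}. Theorem~\ref{powers} disproves both statements in three variables. The question in \cite{BH} whether the non-pure exchange property implies linear quotients is not treated here.

\section{A characterization of polymatroidal ideals by their monomial localizations}
\label{main}

Let $K$ be a field, $\mm$ the graded maximal ideal of $S=K[x_1,\ldots,x_n]$, and $I\subset S$ a nonzero monomial ideal. We write $I^\sat=I:\mm^\infty$, and $I_{\langle j\rangle}$ for the ideal generated by the monomials of degree $j$ in $I$. As in \cite{BH}, $I$ is \emph{componentwise polymatroidal} if every $I_{\langle j\rangle}$ is polymatroidal. The zero ideal and the unit ideal count as polymatroidal.

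For $A\subset[n]$ we set $P_A=(x_i: i\in A)$, $S_A=K[x_i:i\in A]$ and $x_A=\prod_{i\in A}x_i$. (In \cite{BH} primes are indexed by the complementary set.) For a monomial $u$ let $u_A=\prod_{i\in A}x_i^{\deg_{x_i}(u)}$ and $\deg_A(u)=\deg(u_A)$. Thus $I(P_A)\subset S_A$ is generated by the monomials $u_A$ with $u\in G(I)$. Its initial degree is
\[
\alpha(A)=\alpha_I(A)=\min\{\deg_A(u): u\in I \text{ a monomial}\},
\]
and $I\subset P_A^{\alpha(A)}$. Let $\MA(I)=\{A: P_A\in\Ass(S/I)\}$. Monomial localization is transitive, commutes with products and intersections, and satisfies $\MA(I(P_C))=\{A\in\MA(I):A\subset C\}$.

Following \cite{HV}, we say that $I$ is of \emph{intersection type} if it is an intersection of powers of monomial prime ideals. An irredundant intersection of this kind is a primary decomposition. Hence in this case $I=\bigcap_{A\in\MA(I)}P_A^{\alpha(A)}$, and for each monomial $u$ and each $C\subset[n]$ we have
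\begin{equation}
\label{member}
u_C\in I(P_C)\iff \deg_A(u)\geq\alpha(A)\ \text{ for all $A\in\MA(I)$ with $A\subset C$}.
\end{equation}
Two sets $A,B$, or the primes $P_A,P_B$, \emph{overlap} if $A\cap B\neq\emptyset$ and neither set contains the other.

\begin{Theorem}
\label{localization}
For a monomial ideal $I$ the following are equivalent:
\begin{enumerate}
\item[(a)] $I$ is polymatroidal.
\item[(b)] $I(P)$ has a linear resolution for every monomial prime ideal $P$.
\item[(c)] $I(P)$ has a linear resolution for every $P\in\Ass(S/I)$, and $I(P+Q)$ is generated in one degree whenever $P,Q\in\Ass(S/I)$ overlap.
\item[(d)] $I$ is of intersection type, and all overlapping $A,B\in\MA(I)$ satisfy
\begin{equation}
\label{super}
\alpha(A)+\alpha(B)\leq\alpha(A\cap B)+\alpha(A\cup B).
\end{equation}
\end{enumerate}
\end{Theorem}

The proof needs three preparations. The first is contained in \cite[Section 1]{HV}; we include the short argument.

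\begin{Lemma}
\label{type}
If $I(P)$ has a linear resolution for every $P\in\Ass(S/I)$, then $I$ is of intersection type.
\end{Lemma}

\begin{proof}
Let $z\notin I$ be a monomial, and choose $A$ minimal with $z_A\notin I(P_A)$. Then $A\neq\emptyset$. For $i\in A$ we have $z_{A\setminus\{i\}}\in I(P_{A\setminus\{i\}})$, so $x_i^kz_A\in I(P_A)$ for large $k$. Thus $z_A$ represents a nonzero element of $H^0_{P_A}(S_A/I(P_A))$. It follows that $A\in\MA(I)$ and
\[
\deg_A(z)\leq\reg(S_A/I(P_A))=\alpha(A)-1.
\]
So $z\notin P_A^{\alpha(A)}$, which proves that $I=\bigcap_{A\in\MA(I)}P_A^{\alpha(A)}$.
\end{proof}

\begin{Lemma}
\label{chain}
Let $A_1\subset\cdots\subset A_r\subset[n]$, and assume that $I(P_{A_k})$ is generated in one degree for $k=2,\ldots,r$. Then some $u\in G(I)$ satisfies $\deg_{A_k}(u)=\alpha(A_k)$ for all $k$. In particular, if $I(P_{A\cup B})$ is generated in one degree, then $A$ and $B$ satisfy \eqref{super}.
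\end{Lemma}

\begin{proof}
If $C\subset D$, then each element of $G(I(P_C))$ has the form $w_C$ with $w\in G(I(P_D))$. Start with a generator of $I(P_{A_1})$ of least degree, and lift it in this way to minimal generators of $I(P_{A_2}),\ldots,I(P_{A_r})$, and finally to $u\in G(I)$. For $k\geq2$ all minimal generators of $I(P_{A_k})$ have degree $\alpha(A_k)$, so $u$ is as required.

Applied to the chain $A\cap B\subset A\cup B$, this gives $u\in I$ with
\[
\alpha(A\cap B)+\alpha(A\cup B)=\deg_A(u)+\deg_B(u)\geq\alpha(A)+\alpha(B).\qedhere
\]
\end{proof}

\begin{Proposition}
\label{uncross}
Let $I$ be of intersection type.
\begin{enumerate}
\item[(a)] If \eqref{super} holds for all overlapping $A,B\in\MA(I)$ with $A\cup B\neq[n]$, then $I$ is componentwise polymatroidal.
\item[(b)] If \eqref{super} holds for all overlapping $A,B\in\MA(I)$, then $I$ is polymatroidal.
\end{enumerate}
\end{Proposition}

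\begin{proof}
Let $u,v\in I$ be monomials with $\deg_{x_i}(u)>\deg_{x_i}(v)$. Set
\[
\MT=\{A\in\MA(I): i\in A \text{ and } \deg_A(u)=\alpha(A)\}.
\]
Let $C_1,\ldots,C_r$ be the minimal members of $\MT$, and let $C$ be their intersection, with $C=[n]$ if $r=0$. Note that $i\in C$. Replacing $u$ by $x_j(u/x_i)$ lowers $\deg_A$ by at most one, and only when $i\in A$ and $j\notin A$. So \eqref{member} gives $x_j(u/x_i)\in I$ for all $j\in C$. Consequently, if
\begin{equation}
\label{enough}
\deg_C(v)\geq\deg_C(u),
\end{equation}
then there is $j\in C$ with $\deg_{x_j}(v)>\deg_{x_j}(u)$, and $x_j(u/x_i)\in I$ for this $j$.

For $k\neq l$ the sets $C_k$ and $C_l$ overlap. We claim that they violate \eqref{super}. Suppose not, and put $D=C_k\cap C_l$. Then
\begin{align*}
\deg_D(u)&=\alpha(C_k)+\alpha(C_l)-\deg_{C_k\cup C_l}(u)\\
&\leq\alpha(C_k)+\alpha(C_l)-\alpha(C_k\cup C_l)\leq\alpha(D).
\end{align*}
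As $i\in D$, we get $\deg_D(u/x_i)<\alpha(D)$, and so $(u/x_i)_D\notin I(P_D)$. By \eqref{member} there is $A\in\MA(I)$ with $A\subset D$ and $\deg_A(u/x_i)<\alpha(A)\leq\deg_A(u)$. Then $A\in\MT$ and $A\subsetneq C_k$, against the minimality of $C_k$. This proves the claim.

(a) Assume that $\deg(u)=\deg(v)$. By the claim, the sets $D_k=[n]\setminus C_k$ are pairwise disjoint. From $\deg_{C_k}(v)\geq\alpha(C_k)=\deg_{C_k}(u)$ we obtain $\deg_{D_k}(v)\leq\deg_{D_k}(u)$. Summing over $k$ gives $\deg_{[n]\setminus C}(v)\leq\deg_{[n]\setminus C}(u)$, which is \eqref{enough}. Hence every $I_{\langle j\rangle}$ has the exchange property.

(b) Now the claim gives $r\leq1$. If $u\in G(I)$, then $u/x_i\notin I$, so $\MT\neq\emptyset$. Thus $C=C_1$, and \eqref{enough} holds whatever the degree of $v$. So the exchange can be made for all $u,v\in G(I)$. It remains to show that $I$ is generated in one degree. Given $v\in G(I)$, choose among the monomials of least degree in $I$ one, say $u$, for which $\deg(\gcd(u,v))$ is largest. If $u$ did not divide $v$, an exchange would increase this number. Hence $u$ divides $v$, and $v=u$.
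\end{proof}

\begin{proof}[Proof of Theorem~\ref{localization}]
(a)\To(b): Each $I(P)$ is polymatroidal by \cite[Corollary 3.2]{HRV}, and therefore has a linear resolution.

(b)\To(c) is clear, (c)\To(d) follows from Lemmas~\ref{type} and~\ref{chain}, and (d)\To(a) is Proposition~\ref{uncross}(b).
\end{proof}

If $I$ has $r$ associated primes, then condition (c) involves at most $r(r+1)/2$ localizations. If $I$ is squarefree, then \eqref{super} says for overlapping $A,B\in\MA(I)$ that no index lies in all members of $\MA(I)$ contained in $A\cup B$. So in this case (d) is the circuit elimination axiom for matroids.

\begin{Corollary}
\label{punctured}
Assume that $I(P)$ has a linear resolution for every $P\in\Ass(S/I)\setminus\{\mm\}$, and that $I(P+Q)$ is generated in one degree whenever $P,Q\in\Ass(S/I)$ overlap and $P+Q\neq\mm$. Then $I^\sat$ is componentwise polymatroidal.
\end{Corollary}

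\begin{proof}
We have $\Ass(S/I^\sat)=\Ass(S/I)\setminus\{\mm\}$, and $I^\sat(P)=I(P)$ for $P\neq\mm$. Apply Lemmas~\ref{type} and~\ref{chain} and Proposition~\ref{uncross}(a) to $I^\sat$.
\end{proof}

\section{Weaker conditions and their limits}
\label{weaker}

The ideal $(x_1^2,x_1x_2,x_2x_3,x_3^2)$ is not polymatroidal, although all its monomial localizations are generated in one degree \cite[Section 2]{BH}. It becomes polymatroidal when the integral element $x_1x_3$ is adjoined. The next result shows that this is the only thing that can go wrong. Its proof is a form of Edmonds' greedy algorithm \cite{Ed}.

\begin{Proposition}
\label{closure}
Assume that for each monomial prime ideal $P$ some positive power of $I(P)$ is generated in one degree. Then the integral closure $\overline I$ is polymatroidal, and $\overline I=\bigcap_{A\subset[n]}P_A^{\alpha(A)}$.
\end{Proposition}

\begin{proof}
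Choose $k>0$ such that $I^k(P)=I(P)^k$ is generated in one degree for all $P$. Since $\alpha_{I^k}=k\alpha_I$, Lemma~\ref{chain} applied to $I^k$ shows that $\alpha=\alpha_I$ satisfies \eqref{super} for all $A,B$. Let $J=\bigcap_AP_A^{\alpha(A)}$. From $I\subset J\subset P_A^{\alpha(A)}$ we get $\alpha_J=\alpha$, so $J$ is polymatroidal by Theorem~\ref{localization}. Powers of monomial primes are integrally closed, hence $\overline I\subset J$.

Conversely, let $z\in J$ be a monomial. For $c\in\mathbb R_{\geq0}^n$ and a monomial $w$ put $c(w)=\sum_ic_i\deg_{x_i}(w)$, and let $c(I)$ be the minimum of $c$ on $G(I)$. By the description of $\overline I$ through the Newton polyhedron \cite[Section 1.4]{HH}, we must show that $c(z)\geq c(I)$ for all $c$. After relabeling, $c_1\geq\cdots\geq c_n\geq c_{n+1}=0$. Lemma~\ref{chain} gives $u\in G(I^k)$ with $\deg_{[l]}(u)=k\alpha([l])$ for $l=1,\ldots,n$. Therefore
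\[
c(z)=\sum_{l=1}^n(c_l-c_{l+1})\deg_{[l]}(z)\geq\sum_{l=1}^n(c_l-c_{l+1})\alpha([l])=\frac{c(u)}{k}\geq c(I).\qedhere
\]
\end{proof}

Squarefree monomial ideals are integrally closed, so this extends \cite[Corollary 1.3]{BH}.

We recall from \cite[Theorem 1.34]{MS} that the Betti number of a monomial ideal $L$ in the multidegree of a monomial $w$ is
\begin{equation}
\label{betti}
\beta_{i,w}(L)=\dim_K\widetilde H_{i-1}(\Delta_w;K),\qquad \Delta_w=\{T\subset\supp(w): w/x_T\in L\}.
\end{equation}
In particular it depends only on the generators of $L$ that divide $w$. If $L$ is generated in degree $e$, we say that $L$ is \emph{linear in homological degree $i$} if $\beta_{i,j}(L)=0$ for $j\neq e+i$.

By Theorem~\ref{localization}, every polymatroidal ideal satisfies the standing assumption of the next theorem.

\begin{Theorem}
\label{steps}
Assume that $I(P+Q)$ is generated in one degree whenever $P,Q\in\Ass(S/I)$ are equal or overlap. Let $d$ be the initial degree of $I$, and $q$ the number of variables whose square divides some element of $G(I)$. Then the following are equivalent:
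\begin{enumerate}
\item[(a)] $I$ is polymatroidal.
\item[(b)] $I$ is integrally closed.
\item[(c)] For each $P\in\Ass(S/I)$, the ideal $I(P)$ is linear in all homological degrees $i<\min\{d,q\}$.
\item[(d)] For each $A\in\MA(I)$, the ideal $I(P_A)$ and its saturation in $S_A$ contain the same monomials of degree $\alpha(A)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)\To(b) and (a)\To(c) follow from Theorem~\ref{localization}, since ideals of intersection type are integrally closed.

(c)\To(d): The ideal $L=I(P_A)$ is generated in degree $e=\alpha(A)$, where $1\leq e\leq d$. Suppose that a monomial $u\notin L$ of degree $e$ lies in the saturation of $L$. Let $B=\supp(u)$ and $b=|B|$. For each $i\in B$, some $w\in G(L)$ divides $x_i^ku$ for large $k$. Then $w\in S_B$. Since $w$ does not divide $u$, we have $\deg_{x_i}(w)>\deg_{x_i}(u)\geq1$. So $x_i^2$ divides an element of $G(L)$, and hence one of $G(I)$. It follows that $b\leq\min\{d,q\}$.

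We have also seen that $u$ lies in the saturation of $L'=L\cap S_B$ in $S_B$. As $u\notin L'$, the socle of $S_B/L'$ is nonzero in some degree $\geq e$. The isomorphism
\[
\Tor^{S_B}_{b-1}(L',K)\cong\Soc(S_B/L')(-b)
\]
and formula \eqref{betti} now give $\beta_{b-1,j}(L)\neq0$ for some $j\geq e+b$. This contradicts (c).

(b)\To(a) and (d)\To(a): We use induction on $n$, the case $n\leq1$ being clear. The standing assumption and each of the conditions (b) and (d) pass to monomial localizations. So we may assume that $I(P)$ is polymatroidal for all $P\neq\mm$. If $\mm\notin\Ass(S/I)$, then condition (c) of Theorem~\ref{localization} holds and we are done. Otherwise $I=I(\mm)$ is generated in degree $d$. If (b) holds, then $I=\overline I$ is polymatroidal by Proposition~\ref{closure}. If (d) holds, then $I=(I^\sat)_{\langle d\rangle}$, which is polymatroidal by Corollary~\ref{punctured}.
\end{proof}

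For $q\leq1$ condition (c) is automatic. This explains why generation in one degree suffices in the squarefree case \cite[Corollary 1.2]{BH}. For $\mm$-primary ideals, (c)\To(a) is due to Dao and Eisenbud \cite[Theorem 1.4]{DE}, whose argument also restricts to the support of a monomial.

The following examples show that the conditions in Theorems~\ref{localization} and~\ref{steps} are sharp.

\begin{Example}
\label{sharp}
(a) \emph{No prime of height at least $2$ can be omitted in Theorem~\ref{localization}(b).} Let $\{1,2\}\subset A\subset[n]$ and $\nn=P_A$. Let $L$ be generated by all quadratic monomials of $S_A$ other than $x_1x_2$. Then $\nn L=\nn^3$. Set
\[
I=L\prod_{j\notin A}(\nn+(x_j)).
\]
The ideal $I(P_A)=L$ has no linear resolution, because $x_1x_2$ is a socle element of $S_A/L$ of degree $2$. So $I$ is not polymatroidal. We show that $I(P_B)$ has a linear resolution for all $B\neq A$.

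If $A\not\subset B$, then $I(P_B)=S_B$. Otherwise let $E=B\setminus A$ and $e=|E|\geq1$. Expanding the product gives $I(P_B)=x_EL+H$ with $H=\nn^3V$, where $V$ is generated by the monomials of degree $e-1$ in $S_B$ which have degree at most $1$ in each $x_j$, $j\in E$. The ideal $V$ is of Veronese type, so $H$ is polymatroidal and has an $(e+2)$-linear resolution. Since $\nn x_EL\subset H\subset\nn^3$, the quotient $I(P_B)/H$ is a free $S_B/\nn$-module on the monomials $x_Eu$ with $u\in G(L)$. Hence it has an $(e+2)$-linear resolution, and so does $I(P_B)$.

\medskip
(b) \emph{The condition on $P+Q$ cannot be omitted in Theorem~\ref{localization}(c).} This is known from \cite[Example 2.2]{HV}. A smaller example, in four variables, is
\[
I=(x_1,x_2)\cap(x_1,x_3)\cap\mm^2=(x_1^2,x_1x_2,x_1x_3,x_1x_4,x_2x_3).
\]
It has linear quotients in the given order, and its localizations at $(x_1,x_2)$ and $(x_1,x_3)$ are these primes. Its localization at $(x_1,x_2,x_3)$ is $(x_1,x_2x_3)$.

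\medskip
(c) \emph{The bound in Theorem~\ref{steps}(c) is optimal for all $d,q\geq2$.} Let $n=q$ and $s=\min\{d,q\}$. Fix a monomial $u$ of degree $d$ with $|\supp(u)|=s$, and let $I$ be generated by all other monomials of degree $d$. Then $I$ is $\mm$-primary, has the invariants $d$ and $q$, and contains $\mm^{d+1}$. Since $u$ is a socle element of degree $d$, the ideal $I$ has no linear resolution and is not polymatroidal.

However, $I$ is linear in all homological degrees $i<s-1$. Indeed, let $\deg(w)=d+t$. The complex $\Delta_w$ of \eqref{betti} consists of all subsets of $\supp(w)$ of size at most $t$, except the set $T$ with $w=ux_T$, if there is one. Such a complex has reduced homology in a dimension less than $t-1$ only if $T=\supp(w)$, and then only in dimension $t-2$. In that case $t\geq s$, and the corresponding homological degree is $i=t-1\geq s-1$.
\end{Example}

Another condition in \cite[Theorem 1.1]{BH} asks that all ideals $I:u$ be generated in one degree and have linear quotients in the reverse lexicographic order. Bandari and Rahmati-Asghar \cite{BR} conjectured that the colon ideals can be dropped if one allows every ordering of the variables. They proved special cases, as well as the analogous statement for the lexicographic order. Their conjecture is true.

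\begin{Theorem}
\label{revlex}
A monomial ideal $I$ generated in one degree is polymatroidal if and only if, for every ordering of the variables, it has linear quotients when $G(I)$ is listed in decreasing reverse lexicographic order.
\end{Theorem}

\begin{proof}
The condition is necessary by \cite[Lemma 1.3]{HT}. For the converse, let $u,v\in G(I)$ with $\deg_{x_i}(u)>\deg_{x_i}(v)$, and set $T=\{j:\deg_{x_j}(u)<\deg_{x_j}(v)\}$. We show by induction on the degree of $\lcm(u,v)$ that $x_j(u/x_i)\in I$ for some $j\in T$.

Order the variables so that $x_i$ is the smallest, and those indexed by $T$ are the next smallest. Let $W$ be the set of elements of $G(I)$ which divide $\lcm(u,v)$ and have the same exponents as $u$ outside $T$. Then $u\in W$. Let $w$ be the largest element of $W$ in the reverse lexicographic order. Since $\deg_{x_i}(v)<\deg_{x_i}(w)$, we have $v>w$. By the linear quotients there is $y=x_j(w/x_k)\in G(I)$ with $x_j>x_k$ and $\deg_{x_j}(v)>\deg_{x_j}(w)$. The last inequality shows that $j\in T$ and that $y$ divides $\lcm(u,v)$. Thus $k\in T\cup\{i\}$. If $k\in T$, then $y\in W$ and $y>w$, which is impossible. So $k=i$. Therefore $y$ agrees with $u$ outside $T\cup\{i\}$, and
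\[
\deg_{x_i}(y)=\deg_{x_i}(u)-1,\qquad \deg_T(y)=\deg_T(u)+1.
\]

If $\lcm(u,y)$ is a proper divisor of $\lcm(u,v)$, the induction hypothesis for $u,y$ and $i$ gives an index $l$ with $\deg_{x_l}(u)<\deg_{x_l}(y)$ and $x_l(u/x_i)\in I$. Necessarily $l\in T$. If $\lcm(u,y)=\lcm(u,v)$, then $\deg_{x_l}(y)>\deg_{x_l}(u)$ for every $l\in T$. This forces $T=\{j\}$, and $x_j(u/x_i)=y\in I$.
\end{proof}

\section{Componentwise polymatroidal ideals and their powers}
\label{componentwise}

Localizations at the primes $P\neq\mm$ depend only on the saturation of $I$. If no condition is imposed at $\mm$, Theorem~\ref{localization} takes the following form.

\begin{Theorem}
\label{saturation}
For a monomial ideal $I$ the following are equivalent:
\begin{enumerate}
\item[(a)] $I^\sat$ is componentwise polymatroidal.
\item[(b)] $I_{\langle j\rangle}$ is polymatroidal for all large $j$.
\item[(c)] $I(P)$ has a linear resolution for every monomial prime ideal $P\neq\mm$.
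\item[(d)] $I(P)$ has a linear resolution for every $P\in\Ass(S/I)\setminus\{\mm\}$, and $I(P+Q)$ is generated in one degree whenever $P,Q\in\Ass(S/I)$ overlap and $P+Q\neq\mm$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)\To(b): The ideals $I$ and $I^\sat$ agree in large degrees.

(b)\To(c): For large $j$ the ideals $I$ and $I_{\langle j\rangle}$ have the same saturation, so $I(P)=I_{\langle j\rangle}(P)$ for $P\neq\mm$. Now apply Theorem~\ref{localization} to $I_{\langle j\rangle}$.

(c)\To(d) is clear, and (d)\To(a) is Corollary~\ref{punctured}.
\end{proof}

The implication (b)\To(a) amounts to the result of Ficarra and Lu \cite{FL} that the saturation of a polymatroidal ideal is componentwise polymatroidal. Francisco and Van Tuyl \cite[Theorem 3.1]{FV} treated the ideals $P_1^{a_1}\cap\cdots\cap P_r^{a_r}$ with $P_k+P_l=\mm$ for all $k\neq l$. For these ideals the hypothesis of Proposition~\ref{uncross}(a) is vacuous.

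One cannot replace $I^\sat$ by $I$ in (a), even if $I$ is componentwise linear. If $J$ is the ideal of Example~\ref{sharp}(b), then $I=J+\mm^3$ is componentwise linear and satisfies (c), but $I_{\langle2\rangle}=J$ is not polymatroidal.

\medskip
We finally turn to powers. By \cite[Proposition 3.2]{BH}, the powers of a componentwise polymatroidal ideal with generators in at most two degrees are again componentwise polymatroidal. With three degrees even componentwise linearity can be lost.

\begin{Theorem}
\label{powers}
In $K[x,y,z]$ let $J_0=(z^6)$,
\begin{align*}
J_1&=(x^ay^bz^c: a+b+c=7,\ a\leq1,\ b\leq3),\\
J_2&=(x^ay^bz^c: a+b+c=8,\ a\leq4,\ b\leq4).
\end{align*}
Then $I=J_0+J_1+J_2$ is componentwise polymatroidal. For every $k\geq2$, the ideal $I^k$ is not componentwise linear, and does not have linear quotients.
\end{Theorem}

\begin{proof}
The ideal $J_0$ is principal, and $J_1,J_2$ are of Veronese type, so all three are polymatroidal. We have $\mm J_0\subset J_1$ and $\mm J_1\subset J_2$. Hence the nonzero components of $I$ are $J_0$, $J_1$ and $\mm^tJ_2$ for $t\geq0$, and these are polymatroidal. The same inclusions give
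\[
L=(I^k)_{\langle6k+2\rangle}=J_0^{k-1}J_2+J_0^{k-2}J_1^2.
\]

Let $w=x^4y^6z^{6k-6}$. If $x^ay^bz^c\in G(L)$ divides $w$, then $a+b\geq8$. Generators of the first summand have $a\leq4$ and $b\leq4$, and those of the second have $a\leq2$ and $b\leq6$. So the only elements of $G(L)$ dividing $w$ are
\[
(z^6)^{k-1}\cdot x^4y^4=x^4y^4z^{6k-6}\quad\text{and}\quad (z^6)^{k-2}(xy^3z^3)^2=x^2y^6z^{6k-6}.
\]
Their least common multiple is $w$, so $\beta_{1,w}(L)=1$ by \eqref{betti}. Since $\deg(w)=6k+4$ and $L$ is generated in degree $6k+2$, the resolution of $L$ is not linear. The last assertion follows because ideals with linear quotients are componentwise linear \cite[Corollary 2.8]{SZ}.
\end{proof}

\end{document}
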